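# The Krapivsky–Redner scaling law for random friend trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a random friend tree, each new vertex attaches to a uniformly random neighbour of a uniformly random vertex. Krapivsky and Redner conjectured that, for some exponent $\mu<1$, the number of non-leaves divided by $n^\mu$ has a non-degenerate limit. They also conjectured that the degrees of the non-leaves follow a power law with exponent $1+\mu$. We prove both statements, with almost sure convergence and for every initial tree, and we show that $5/12\le\mu<0.68$. Previously the number of non-leaves was only known to lie between roughly $n^{0.1}$ and $n^{0.9}$. We also prove that the limiting normalised degrees sum to one and that the vertices of largest degree are persistent.

## 1. Introduction

Start from a finite tree, called the *seed*. Given the current tree $T_n$ on $n$ vertices, choose a vertex uniformly, choose one of its neighbours uniformly, and attach a new leaf to that neighbour. This is the *random friend tree*, or *isotropic redirection* model, which goes back to Saramäki and Kaski [13]. The standard seed is an edge, which becomes a path on three vertices after one step. We therefore assume that the seed has $n_0\ge3$ vertices.

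Let $X_n^k$ and $X_n^{\ge k}$ be the numbers of vertices of $T_n$ of degree $k$ and of degree at least $k$. From simulations and heuristics, Krapivsky and Redner [8] made the following conjecture, which we state as it is formulated in [1].

> There is a constant $\mu$, numerically about $0.566$, such that $n^{-\mu}X_n^{\ge k}$ converges to a non-degenerate random variable for each $k\ge2$. Moreover, $X_n^k/X_n^{\ge2}$ has an almost sure limit of order $k^{-1-\mu}$.

The difficulty is that the rate at which a vertex gains neighbours depends on the degrees of all its neighbours. The equations for the degree counts therefore do not close.

### Previous results

Cannings and Jordan [2] proved that $X_n^{\ge2}=o(n)$ almost surely. The strongest rigorous results are due to Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi [1]. They proved that, almost surely:

- $n^{\delta}\ll X_n^{\ge k}\ll n^{\lambda}$ for every $k\ge2$, with constants $0.1<\delta\le\lambda<0.9$;
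- $X_n^{\ge k}=\Theta(X_n^{\ge2})$ for every fixed $k\ge2$;
- each normalised degree $\deg_{T_n}(v)/n$ has a limit $Z_v$, and $Z_v+Z_w>0$ for every edge $vw$.

They also conjectured that $\sum_vZ_v=1$.

More recently, Hartle, Krapivsky, Redner and Zhang [7] used rate equations to compute the exponent in modified models, where redirection from one non-leaf to another is forbidden. For the original model, these works leave open even the existence of $\lim \log X_n^{\ge2}/\log n$.

### New results

**Theorem 1.** There are a constant $\mu$ and a probability distribution $(p_k)_{k\ge2}$, neither depending on the seed, with the following properties.

**(a)** For every seed there is a random variable $W$ such that, almost surely, $0<W<\infty$ and
$$
\frac{X_n^{\ge2}}{n^\mu}\to W,\qquad \frac{X_n^{k}}{n^\mu}\to p_kW\quad\text{for all }k\ge2 .
$$

**(b)** $\mathbb P(W<\varepsilon)>0$ for every $\varepsilon>0$. In particular, $W$ is not constant.

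**(c)** $5/12\le\mu<0.68$.

**(d)** Every $p_k$ is positive, and there is $c>0$ such that
$$
p_k=c\,k^{-1-\mu}\Big(1+O\Big(\frac{\log k}{k}\Big)\Big).
$$

This proves the conjecture apart from the numerical value $0.566$, which we do not establish. The exponent is characterised by equation (8) below.

**Theorem 2.** For every seed, the following hold almost surely. The limits $Z_v=\lim_n\deg_{T_n}(v)/n$ exist and satisfy $\sum_vZ_v=1$. Infinitely many $Z_v$ are positive, and the positive ones are distinct. For every $j$, the $j$ vertices of largest degree, and their order, are eventually constant.

### Method

Our argument resembles the persistent hub method used by Malyshkin [9] for preferential attachment with choice; see also [3, 5, 10]. There, a comparison with a Pólya urn shows that a hub stabilises after a finite random time. From then on the non-local term in the dynamics disappears, and what remains is an autonomous process.

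Here a similar stabilisation occurs at every edge of the tree. Call a vertex *settled* if, from some time on, it redirects only to leaves. The branches below a settled vertex receive only finitely much input from the rest of the tree.

Section 3 shows that every edge between non-leaves has a settled endpoint. The settling time is bounded in terms of the randomness attached to the two endpoints alone. This is a local version of the abundance of hubs proved in [1].

Cutting the tree at vertices that are certified to be settled from the start gives an exact Crump–Mode–Jagers branching process, whose individuals are whole subtrees. The main step, in Section 4, is to show that a single individual grows at a strictly smaller exponential rate than the population. That argument is in the spirit of Hammersley's proof [6] that finite expected cluster size implies exponential decay in percolation. Sections 5–7 deduce the theorems.

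## 2. A graphical construction

In continuous time, let each vertex at rate 1 choose a uniform neighbour and attach a new leaf to it. The jump chain is $(T_n)$. The number $N(t)$ of vertices is a Yule process, so $e^{-t}N(t)$ is an $L^2$-bounded martingale and
$$
e^{-t}N(t)\to\mathcal E\sim\mathrm{Gamma}(n_0,1)\quad\text{a.s.}\tag{1}
$$

We give labels to non-leaves, and only count leaves.

### Labels and randomness

Let $\mathcal U=\bigcup_{g\ge0}\mathbb N^g$ be the Ulam–Harris tree, with root $\varnothing$. Write $|u|$ for the generation of $u$, write $u|_j$ for its ancestor in generation $j$, and write $v\prec u$ if $v$ is a strict ancestor of $u$. Take one copy of $\mathcal U$ for each non-leaf of the seed. The roots of these copies are the *seed labels*.

The labels carry i.i.d. variables $\omega_u=(\Gamma_u,U_u,\Pi_u)$, with independent components:

- the *clock* $\Gamma_u=(\Gamma_{u,1}<\Gamma_{u,2}<\cdots)$ is a rate-one Poisson process, whose points are called *rings*;
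- $U_{u,1},U_{u,2},\dots$ are independent and uniform on $(0,1)$;
- $\Pi_{u,1},\Pi_{u,2},\dots$ are independent rate-one Poisson processes.

Put $s_u=0$ for roots, and $s_{ui}=s_u+\Gamma_{u,i}$. The *age* of $u$ at time $t$ is $t-s_u$. The Poisson processes in $\omega_u$ are indexed by age.

### Dynamics

A label is *active* if it is ever used. An active label $u$ represents a non-leaf from time $s_u$ on. At age $t$ it has $L_u(t)$ leaf neighbours and an ordered list of $A_u(t)$ non-leaf neighbours. Its degree is $D_u=A_u+L_u$. Seed labels are active, with initial data given by the seed. Each active $u$ obeys two rules.

1. At a point of $\Pi_{u,j}$ with $j\le L_u$, the count $L_u$ increases by one.
2. At its $i$th ring, $u$ computes $j=\lceil U_{u,i}D_u\rceil$.
   - If $j\le A_u$, then $u$ *feeds* the $j$th vertex $w$ on its list, meaning that $L_w$ increases by one.
   - Otherwise the ring is *fresh*. Then $L_u$ decreases by one, and $ui$ is activated and appended to the list of $u$. The new label starts with one leaf and with the list $(u)$.

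Rule 1 describes the choices made by leaves, and rule 2 those made by non-leaves. So this is the continuous-time friend tree. To recover the identities of vertices, choose uniformly which leaf is used at each fresh ring. Let $\mathcal F_t$ be generated by all Poisson points up to absolute time $t$, together with the marks $U_{u,i}$ of the rings among them.

The *planted process* follows the same rules on a single copy of $\mathcal U$. Its root starts with one leaf and with a list consisting of a dummy parent. The dummy never rings, and feeds sent to it are discarded. We do not regard the planted root as a seed label.

For every active label other than a seed label, the parent is first on the list, and
$$
A_u(\Gamma_{u,i}-)\le i.\tag{2}
$$
For a seed label, (2) holds with $n_0+i$ in place of $i$.

### Patterns and forced processes

The *pattern* $\pi_v$ of an active label $v$ records the outcomes of its rings:
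$$
\pi_v(i)=\begin{cases} i&\text{if ring $i$ is fresh,}\\ j&\text{if it feeds the child } vj,\\ 0&\text{otherwise.}\end{cases}
$$
Let $\mathcal P_K$ be the finite set of sequences $\pi$ such that $\pi(i)\in\{0,\dots,i\}$, every positive value $j$ of $\pi$ satisfies $\pi(j)=j$, and $\pi(i)=i$ for $i>K$. An active label $v$ is *$K$-settled* if $\pi_v\in\mathcal P_K$. It is *settled* if this holds for some $K$. Write $\iota$ for the pattern $\iota(i)=i$.

For any label $v$ and any $\pi\in\mathcal P_K$, define the *$(v,\pi)$-process* on the strict descendants of $v$ as follows. At time $s_v+\Gamma_{v,i}$, activate $vi$ if $\pi(i)=i$, feed $v\pi(i)$ if $0<\pi(i)<i$, and do nothing if $\pi(i)=0$. The strict descendants follow rules 1 and 2, and feeds sent to $v$ are discarded. With time measured from $s_v$, this process is a function of $\Gamma_v$ and $(\omega_w)_{w\succ v}$.

We use three facts repeatedly.

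**(F1)** If $v$ is active and $\pi_v=\pi$, its strict descendants evolve exactly as in the $(v,\pi)$-process. This follows by induction over the events.

**(F2)** In any of these processes, neither $s_w$ nor the event that $w$ is active depends on $(\omega_x)_{x\succeq w}$. Those variables act only after time $s_w$.

**(F3)** For $\theta>0$, we have $\mathbb E\sum_{u\in\mathcal U,\,|u|=g}e^{-\theta s_u}=\big(\sum_{i\ge1}(1+\theta)^{-i}\big)^g=\theta^{-g}$.

## 3. Hubs certified by local randomness

Fix a label and drop it from the notation. For an age $t$ and an integer $\ell\ge1$, define a process $\Lambda^{t,\ell}(r)$, $r\ge t$, started from $\ell$. After age $t$, it increases by one at each point of $\Pi_j$ with $j\le\Lambda^{t,\ell}$. It decreases by one at every ring at which it is positive. Write $\Lambda^t=\Lambda^{t,1}$.

This process depends only on the label's own variables, and it is nondecreasing in $\ell$. Checking each type of event shows that, whatever feeds the label receives,
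$$
L(t)\ge\ell\quad\Longrightarrow\quad L(r)\ge\Lambda^{t,\ell}(r)\ \text{ for all }r\ge t.\tag{3}
$$
Call the age $t$ *fertile* if $\liminf_{r\to\infty}e^{-r}\Lambda^t(r)>0$.

**Lemma 3.** The process $\Lambda^{0,\ell}$ survives with probability $e^{-1}\sum_{j=0}^{\ell-1}1/j!$. On survival, $e^{-r}\Lambda^{0,\ell}(r)$ has a positive finite limit a.s. In particular, a fixed age is fertile with probability $1/e$. Moreover, $\mathbb P(0\text{ is fertile}\mid\Gamma)>0$ a.s.

*Proof.* In state $j\ge1$ the birth rate is $j$ and the death rate is 1. The gambler's ruin formula gives the survival probability.

On survival, the jump chain $S_n$ tends to infinity. By Lévy's conditional Borel–Cantelli lemma, the number of downward steps among the first $n$ is $O\big(1+\sum_{j<n}(S_j+1)^{-1}\big)$. This gives first $S_n\sim n$, and then $S_n=n+O(\log n)$. The time of the $n$th jump is $\sum_{j<n}E_j/(S_j+1)$, where the $E_j$ are standard exponentials independent of the jump chain. This time minus $\log n$ converges a.s., which proves the second assertion.

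The probabilities $\mathbb P(\Lambda^{0,\ell}\text{ survives}\mid\Gamma)$ increase to 1 a.s. as $\ell\to\infty$. So for almost every $\Gamma$, some state at age $\Gamma_1-$ gives a positive conditional probability of survival. Before $\Gamma_1$, the process $\Lambda^0$ is a Yule process, so it is in that state at age $\Gamma_1-$ with positive probability. ∎

Almost surely, every label satisfies $\Gamma_i\sim i$ and $U_i\ge i^{-2}$ for all large $i$. We work on this event. For every fertile age $t$, we then have $\Lambda^t(\Gamma_i-)\ge e^{i/2}$ for large $i$. Hence there is a least $K(t)<\infty$ such that
$$
\Gamma_i>t\quad\text{and}\quad U_i>\frac{i}{i+\Lambda^t(\Gamma_i-)}\qquad\text{for all }i>K(t).
$$
A ring is fresh exactly when $U_i>A/(A+L)$. So (2) and (3) give, for an active label,
$$
t\text{ fertile and }L(t)\ge1\quad\Longrightarrow\quad\text{the label is }K(t)\text{-settled}.\tag{4}
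$$
For a seed label, the same hypothesis implies that it is settled, possibly with a larger $K$.

Call a label $u$ **perfect** if age $0$ is fertile and $K(0)=0$. This event depends only on $\omega_u$. An active perfect label, other than a seed label, has pattern $\iota$ and so never feeds any vertex. With $\lambda_i=\Lambda^0(\Gamma_i-)$,
$$
\mathbb P(u\text{ is perfect})=\mathbb E\Big[\mathbf 1\{0\text{ is fertile}\}\prod_{i\ge1}\frac{\lambda_i}{i+\lambda_i}\Big]>0 .
$$

**Lemma 4 (every edge has a settled endpoint).** Let $w=vi$. There is an a.s. finite variable $\kappa(v,w)$, given by a fixed function of $(i,\omega_v,\omega_w)$, with the following property. If $w$ is active and $v$ is not a seed label, then $v$ or $w$ is $\kappa(v,w)$-settled. If $w$ is active and $v$ is a seed label, then $v$ or $w$ is settled.

*Proof.* Let $E$ be the event that some $j$ satisfies all three of the following:

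- $U_{w,j}\le1/(j+1)$;
- the age $\Gamma_{w,j}$ is fertile for $w$;
- the age $\Gamma_{v,i}+\Gamma_{w,j}$ is fertile for $v$.

Consider the filtration which at time $r$ reveals $\omega_w$ up to age $r$ and $\omega_v$ up to age $\Gamma_{v,i}+r$. Since $\sum_j1/(j+1)=\infty$, infinitely many rings of $w$ satisfy the first condition. They form a sequence of stopping times tending to infinity. At each of them, the conditional probability of $E$ is at least $e^{-2}$, by the strong Markov property and Lemma 3. Lévy's zero–one law gives $\mathbb P(E)=1$.

Take the least such $j$, and set
$$
\kappa(v,w)=\max\{K_w(\Gamma_{w,j}),\,K_v(\Gamma_{v,i}+\Gamma_{w,j})\}.
$$
Suppose that $w$ is active, and consider its $j$th ring. If $L_w\ge2$ just before the ring, then $L_w\ge1$ just after it, and (4) applies to $w$. Otherwise $D_w\le j+1$ by (2), so $\lceil U_{w,j}D_w\rceil=1$ and $w$ feeds its parent. Then $L_v\ge1$ at that moment, and (4) applies to $v$. ∎

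The next lemma says that the planted root can adopt any settled pattern, at a cost that depends only on two generations.

**Lemma 5 (patterns can be imposed).** In the planted process, let $\mathcal G=\sigma(\Gamma_\varnothing,(\omega_w)_{w\ne\varnothing})$. For each $K\ge1$ there is an a.s. positive variable $q_K$, depending only on the clocks of $\varnothing$ and of its children, such that
$$
\mathbb P(\pi_\varnothing=\pi\mid\mathcal G)\ge q_K\qquad\text{for all }\pi\in\mathcal P_K .
$$

*Proof.* Let $F$ be the total number of rings of the labels $1,\dots,K$ at ages at most $\Gamma_{\varnothing,K}$. The root receives at most $F$ feeds before its $K$th ring. Run a pure birth process driven by $\Pi_\varnothing$ as in rule 1, starting from $2+F$, and let $\overline D$ be its value at time $\Gamma_{\varnothing,K}$. Up to that time, this process dominates
$$
D_\varnothing+F-(\text{number of feeds received so far}).
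$$
Hence $D_\varnothing\le\overline D$ up to that time, whatever the values of the $U_{\varnothing,i}$.

Condition on $\mathcal G$ and $\Pi_\varnothing$, and suppose that age $0$ is fertile for the root. Then the root always has a leaf. Reveal $U_{\varnothing,1},U_{\varnothing,2},\dots$ in turn. If the first $i-1$ outcomes agree with $\pi$, then the outcome $\pi(i)$ is available, by the definition of $\mathcal P_K$. Its conditional probability is at least $1/\overline D$ for $i\le K$, and at least $\lambda_i/(i+\lambda_i)$ for $i>K$. We may therefore take
$$
q_K=\mathbb E\Big[\mathbf 1\{0\text{ is fertile}\}\,\overline D^{-K}\prod_{i>K}\frac{\lambda_i}{i+\lambda_i}\,\Big|\,\mathcal G\Big].
$$
The integrand depends only on the stated clocks and on $\Pi_\varnothing$, which is independent of $\mathcal G$. So $q_K$ depends only on those clocks. It is positive by the last assertion of Lemma 3. ∎

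We write $q_K(v)$ for the same function of the clocks of $v$ and its children.

## 4. Modules and the exponent

In this section we work with the planted process. The *module* of the root is
$$
\mathcal M=\{u:\ u\text{ is active and has no perfect strict ancestor}\}.
$$
For $\theta>0$, put
$$
b_g(\theta)=\mathbb E\sum_{u\in\mathcal M,\,|u|=g}e^{-\theta s_u},\qquad B(\theta)=\sum_{g\ge0}b_g(\theta).
$$
By (F3), $b_g(\theta)\le\theta^{-g}$.

**Proposition 6.** Suppose that $\theta>0$ and $B(\theta)<\infty$. Then $b_g(\theta)\le C\gamma^g$ for some $C<\infty$ and $\gamma<1$. Moreover, $B(\theta')<\infty$ for some $\theta'\in(0,\theta)$.

*Proof.* **Step 1: ancestral lines with few good edges are negligible.** Given $K$ and $\eta>0$, call an edge $(v,w)$ of $\mathcal U$ *good* if
$$
\kappa(v,w)\le K,\qquad q_K(v)\ge\eta,\qquad q_K(w)\ge\eta .
$$
Otherwise call it *bad*. This event depends only on the $\omega_x$ with $x\succeq v$ and $|x|\le|v|+2$. Let
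$$
\varepsilon=\mathbb E\sum_{|u|=3}e^{-\theta s_u}\mathbf 1\{(\varnothing,u|_1)\text{ is bad}\},\qquad H=\max(1,1/\theta).
$$
By (F3) and dominated convergence, we can choose first $K$ large and then $\eta$ small so that $\sqrt\varepsilon\le1/(4H^3)$. Fix these values.

Let $|u|=g$ and $n=\lfloor g/3\rfloor$. The *test edges* of $u$ are $(u|_{3j},u|_{3j+1})$ for $0\le j<n$. The status of the $j$th test edge and the increment $s_{u|_{3j+3}}-s_{u|_{3j}}$ depend only on generations $3j$, $3j+1$ and $3j+2$. Different values of $j$ thus involve independent variables. For $J\subseteq\{0,\dots,n-1\}$ we obtain
$$
\mathbb E\sum_{|u|=g}e^{-\theta s_u}\mathbf 1\{\text{the test edges indexed by $J$ are bad}\}=\varepsilon^{|J|}\theta^{-(g-3|J|)} .
$$
Hence the labels with at least $n/2$ bad test edges contribute at most
$$
2^n\varepsilon^{n/2}H^{3n+2}\le H^22^{-n}\tag{5}
$$
to $b_g(\theta)$.

**Step 2: the weight of a segment.** For $v\prec w$, let $E_\pi(v,w)$ be the event that $w$ is active in the $(v,\pi)$-process and that no label strictly between $v$ and $w$ is perfect. Define
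$$
S(v,w)=e^{-\theta(s_w-s_v)}\,\mathbf 1\{q_K(v)\ge\eta\}\sum_{\pi\in\mathcal P_K}\mathbf 1_{E_\pi(v,w)},
\qquad
\beta_j=\mathbb E\sum_{|w|=j}S(\varnothing,w).
$$
We claim that
$$
\beta_j\le\theta^{-1}b_{j-1}(\theta)+\eta^{-1}b_j(\theta).\tag{6}
$$

In the $(\varnothing,\iota)$-process, the children of the root start independent planted processes. So the term $\pi=\iota$ contributes at most $\theta^{-1}b_{j-1}(\theta)$.

Now let $\pi\ne\iota$. The variables $s_w$ and $q_K$ and the event $E_\pi(\varnothing,w)$ are $\mathcal G$-measurable. Lemma 5 gives
$$
\eta\,\mathbb E\big[e^{-\theta s_w};\,q_K\ge\eta,\ E_\pi(\varnothing,w)\big]
\le\mathbb E\big[e^{-\theta s_w};\,\pi_\varnothing=\pi,\ E_\pi(\varnothing,w)\big].
$$
On the event on the right, the root is not perfect, so $w\in\mathcal M$ by (F1). The events $\{\pi_\varnothing=\pi\}$ are disjoint. Summing over $\pi\neq\iota$ and $w$ proves (6).

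It follows that $\sum_j\beta_j<\infty$. Fix $d\ge2$ such that $\sum_{j\ge d}\beta_j\le1/2$.

**Step 3: factorisation.** Let $k=\lfloor n/(2d)\rfloor$, and assume that $g$ is large enough that $k\ge1$. Suppose that $u\in\mathcal M$ has $|u|=g$ and at least $n/2$ good test edges. By Lemma 4, at least $kd$ strict ancestors $v$ of $u$ are $K$-settled and satisfy $q_K(v)\ge\eta$.

List these ancestors by generation. Let $v_1,\dots,v_k$ be those in positions $1,\,d+1,\dots,(k-1)d+1$, and put $v_{k+1}=u$. Then $v_1\in\mathcal M$, and $|v_{j+1}|-|v_j|\ge d$ for each $j\le k$. By (F1), the event $E_\pi(v_j,v_{j+1})$ occurs with $\pi=\pi_{v_j}$. Therefore
$$
e^{-\theta s_u}\le e^{-\theta s_{v_1}}\mathbf 1\{v_1\in\mathcal M\}\prod_{j=1}^kS(v_j,v_{j+1}).\tag{7}
$$

Now fix any deterministic chain $v_1\prec\dots\prec v_{k+1}$ whose generation gaps are at least $d$. By (F2), the factor $e^{-\theta s_{v_1}}\mathbf 1\{v_1\in\mathcal M\}$ depends only on the $\omega_x$ with $x\not\succeq v_1$. Likewise, $S(v_j,v_{j+1})$ depends only on the $\omega_x$ with $x\succeq v_j$ and $x\not\succeq v_{j+1}$. For the indicator involving $q_K(v_j)$, this uses $d\ge2$.

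These sets of labels are disjoint, so the factors on the right of (7) are independent. Summing over all such chains shows that the labels considered in this step contribute at most
$$
B(\theta)\Big(\sum_{j\ge d}\beta_j\Big)^k\le B(\theta)2^{-k}.
$$
Together with (5), this gives $b_g(\theta)\le H^22^{-n}+B(\theta)2^{-\lfloor n/(2d)\rfloor}$. This proves the first assertion.

**Step 4: lowering $\theta$.** Let $\theta'=(1-\alpha)\theta+\alpha\theta/2$ with $0<\alpha<1$. Hölder's inequality gives
$$
b_g(\theta')\le b_g(\theta)^{1-\alpha}\,b_g(\theta/2)^\alpha\le C^{1-\alpha}\big(\gamma^{1-\alpha}(2/\theta)^\alpha\big)^g .
$$
For small $\alpha$ this is summable in $g$. ∎

Define the *offspring* of the module and their discounted number by
$$
\mathcal O=\{ui:\ u\in\mathcal M\text{ perfect},\ i\ge1\},\qquad 
\Xi(\theta)=\sum_{x\in\mathcal O}e^{-\theta s_x},\qquad m(\theta)=\mathbb E\,\Xi(\theta).
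$$
By (F2), $m(\theta)=B(\theta)h(\theta)$, where
$$
h(\theta)=\mathbb E\Big[\mathbf 1\{\varnothing\text{ is perfect}\}\sum_{i\ge1}e^{-\theta\Gamma_{\varnothing,i}}\Big]\in(0,1/\theta].
$$

**Corollary 7.** There is a unique $\mu>0$ such that
$$
m(\mu)=1.\tag{8}
$$
Both $B(\theta)$ and $m(\theta)$ are finite for some $\theta\in(0,\mu)$. Moreover, $\mathbb E\,\Xi(\mu)^p<\infty$ for some $p>1$.

*Proof.* Let $\theta_0=\inf\{\theta>0:B(\theta)<\infty\}$, so that $\theta_0\le1$. On $(\theta_0,\infty)$, the function $m$ is finite, continuous and strictly decreasing, and it tends to $0$ at infinity.

If $\theta_0>0$, Proposition 6 forces $B(\theta_0)=\infty$. If $\theta_0=0$, then $h(\theta)\to\infty$ as $\theta\downarrow0$, while $B\ge1$. In both cases, monotone convergence gives $m(\theta)\to\infty$ as $\theta\downarrow\theta_0$. So (8) has a unique solution, and $\mu>\theta_0$.

Write $\Xi(\mu)=\sum_g\Xi_g$, where $\Xi_g$ collects the terms with $|x|=g+1$. Proposition 6 gives $\|\Xi_g\|_1=h(\mu)b_g(\mu)\le C\gamma^g$. Minkowski's inequality gives
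$$
\|\Xi_g\|_2\le\sum_{|x|=g+1}\|e^{-\mu s_x}\|_2=\Big(\sum_{i\ge1}(1+2\mu)^{-i/2}\Big)^{g+1}.
$$
For $1/p=1-\alpha/2$ we have $\|\Xi_g\|_p\le\|\Xi_g\|_1^{1-\alpha}\|\Xi_g\|_2^\alpha$. For small $\alpha>0$ this is summable in $g$. ∎

## 5. Convergence: proof of Theorem 1(a) and (b)

### 5.1. The branching process of modules

In the planted process, call a label a *founder* if it is the root or a child of an active perfect label. A founder $x$ is never fed by its parent. So from time $s_x$ on, its subtree is exactly the planted process built from $\omega^x=(\omega_{xy})_{y\in\mathcal U}$. In particular, $x$ has its own module and its own offspring. The modules of the founders partition the active labels.

**Lemma 8.** The founders, with birth times $s_x$, form a Crump–Mode–Jagers branching process with reproduction point process $\sum_{x\in\mathcal O}\delta_{s_x}$. The intensity of this point process is non-lattice, and $\mathcal O$ is a.s. infinite.

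*Proof.* Let $\mathcal C$ be the set of all labels, active or not, that have no perfect strict ancestor. Let $\partial\mathcal C$ be the set of children of its perfect members. Define the *life* of the root to be $(\mathcal C,(\omega_u)_{u\in\mathcal C})$.

Labels outside $\mathcal C$ act on $\mathcal C$ only by feeding perfect labels. All rings of an active perfect label are fresh, regardless of such feeds. Hence the life determines $\mathcal M$, $\mathcal O$, the birth times of the offspring, and the patterns of all members of $\mathcal M$.

Let $x_1,\dots,x_n$ be pairwise incomparable labels. The event that they all lie in $\partial\mathcal C$ depends only on variables outside their subtrees. On that event, so does the life. Thus, given the life, the arrays $\omega^x$ for $x\in\partial\mathcal C$ are independent copies of $\omega$. Since $\mathcal O\subseteq\partial\mathcal C$, iteration shows that the founders, indexed by ancestry and birth order, have i.i.d. lives.

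Each $s_x$ with $x\ne\varnothing$ has a density, so the intensity is absolutely continuous.

The root a.s. has an active child. Indeed, until its first fresh ring it has $A=1$ and $L\ge1$, so each ring is fresh with probability at least $1/2$. By Lemma 4, some label is settled, and all but finitely many of its children are active. Almost surely every label has infinitely many perfect children. So an active perfect label exists. The first perfect label on its ancestral line lies in $\mathcal M$, and hence $\mathcal O$ is infinite. ∎

We use the following standard result. A *characteristic* is a nonnegative càdlàg process $\phi$ that vanishes at negative ages and is a function of the lives of an individual and its descendants. Write $\phi^x$ for its value for the individual $x$.

**Nerman's theorem** ([11, Theorem 5.4 and Section 7]; for positivity see also [4]). *Consider a non-lattice Crump–Mode–Jagers process that survives a.s. Suppose that $m(\mu)=1$, and that $m(\theta)<\infty$ for some $\theta\in(0,\mu)$. Then there is a finite random variable $\widehat W\ge0$ such that every characteristic with $\mathbb E\sup_te^{-\theta t}\phi(t)<\infty$ satisfies*
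$$
e^{-\mu t}\sum_x\phi^x(t-s_x)\to\frac{\widehat W}{|m'(\mu)|}\int_0^\infty e^{-\mu r}\,\mathbb E\phi(r)\,dr\qquad\text{a.s.}
$$
*If $\mathbb E[\Xi(\mu)\log^+\Xi(\mu)]<\infty$, then $\widehat W>0$ a.s.*

Under these hypotheses, Conditions 5.1 and 5.2 of [11] hold with the function $e^{-(\mu-\theta)t}$. Section 7 of [11] allows the dependence on descendants, and is used in the same way in [12].

We apply the theorem to
$$
\phi(t)=\#\{u\in\mathcal M:s_u\le t\},\qquad
\phi_k(t)=\#\{u\in\mathcal M:s_u\le t,\ D_u(t-s_u)=k\}.
$$
These are functions of the lives of the root and its offspring. Take $\theta<\mu$ as in Corollary 7. Then
$$
e^{-\theta t}\phi_k(t)\le e^{-\theta t}\phi(t)\le\sum_{u\in\mathcal M}e^{-\theta s_u},
$$
and the right side has mean $B(\theta)<\infty$. Lemma 8 and Corollary 7 give the remaining hypotheses. Define
$$
p_k=\frac{\mu}{B(\mu)}\int_0^\infty e^{-\mu t}\,\mathbb E\phi_k(t)\,dt.\tag{9}
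$$
Since $\mu\int_0^\infty e^{-\mu t}\mathbb E\phi(t)\,dt=B(\mu)$, we have $\sum_{k\ge2}p_k=1$.

Let $X(t)$ be the number of labels activated by time $t$, and let $X^k(t)$ be the number of those that have degree $k$ at time $t$. We have shown that the planted process a.s. has the following property:
$$
\text{for some }V\in(0,\infty),\qquad e^{-\mu t}X(t)\to V\quad\text{and}\quad e^{-\mu t}X^k(t)\to p_kV\ \text{ for all }k\ge2.\tag{10}
$$

### 5.2. Arbitrary seeds

First we transfer (10) to the forced processes. Fix $\pi\in\mathcal P_K$, and let $E$ be the event that (10) fails for the $(\varnothing,\pi)$-process. Then $E\in\mathcal G$. On $\{\pi_\varnothing=\pi\}$, the counts in this process differ from the planted counts by at most one. So Lemma 5 gives
$$
0=\mathbb P(E,\ \pi_\varnothing=\pi)\ge\mathbb E[q_K\mathbf 1_E].
$$
Hence $\mathbb P(E)=0$. There are countably many pairs $(v,\pi)$, so a.s. every $(v,\pi)$-process satisfies (10). By (F1), for any seed, the strict descendants of every settled label satisfy (10).

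Next, let $o$ be a seed label. By Lemma 3 and (4), for all rational $t$,
$$
\mathbb P(o\text{ is settled}\mid\mathcal F_t)\ge e^{-1}\mathbf 1\{L_o(t)\ge1\}.
$$
By Lévy's zero–one law, if $o$ is not settled then $L_o(t)=0$ for all large $t$. In that case $o$ has finitely many active children, and all of them are settled by Lemma 4.

Thus, apart from finitely many labels, the active labels form a finite disjoint union of sets of active strict descendants of settled labels. This union is nonempty. To see this, take a seed label that initially has a leaf. Either it is settled, or it loses its leaves and so has an active child.

Adding the finitely many limits proves (10) for every seed. By (1), Theorem 1(a) holds with
$$
W=V\mathcal E^{-\mu}.
$$

### 5.3. Non-degeneracy

Fix a seed label $o$. Form a new seed by attaching $\ell$ extra leaves to $o$. Build the processes for all $\ell$ from the same $\omega$, and denote their limits by $V_\ell$, $\mathcal E_\ell$ and $W_\ell$.

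By (3), the $i$th ring of $o$ is fresh whenever
$$
U_{o,i}\,\Lambda_o^{0,\ell}(\Gamma_{o,i}-)>n_0+i .
$$
By Lemma 3, a.s. some $\Lambda_o^{0,\ell_0}$ survives. So there is a finite $K$ such that the inequality holds for all $i>K$ and all $\ell\ge\ell_0$. Since $\Lambda_o^{0,\ell}(\Gamma_{o,i}-)\ge\ell-i$, it also holds for $i\le K$ when $\ell$ is large.

Hence, for all large $\ell$, every ring of $o$ is fresh. The evolution of the other labels then does not depend on $\ell$, so $V_\ell$ is a.s. eventually constant. On the other hand, $\mathcal E_\ell\sim\mathrm{Gamma}(n_0+\ell,1)$ tends to infinity in probability. Thus $W_\ell\to0$ in probability.

The original chain reaches the $\ell$th modified seed with positive probability. The Markov property now gives Theorem 1(b). ∎

## 6. Bounds on the exponent and the power law

We return to the planted process. Put
$$
a_g(\theta)=\mathbb E\sum_{u\text{ active},\,|u|=g}e^{-\theta s_u},\qquad a(\theta)=\sum_{g\ge0}a_g(\theta).
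$$
Summing over modules gives $a(\theta)=B(\theta)\sum_{n\ge0}m(\theta)^n$. Therefore
$$
a(\theta)<\infty\iff\theta>\mu.\tag{11}
$$

For an active label, the pair $(A,D)$ starts at $(1,2)$. With respect to $(\mathcal F_t)$ it has two transitions: $A$ increases by one at rate $L/D$, and $D$ increases by one at a rate $R$. Each leaf neighbour contributes 1 to $R$, and each non-leaf neighbour contributes at most $1/2$. So
$$
L\le R\le L+A/2\le D.\tag{12}
$$

### Proof of Theorem 1(c)

Write $x=A/D$, $y=1/D$ and $z=1-x$. The label activates children at rate $z$. A bar will denote expectation at a given age, conditionally on $\mathcal F_{s_u}$. The conditional expected discounted number of active children of $u$ is
$$
\int_0^\infty e^{-\theta t}\,\bar z(t)\,dt.\tag{13}
$$

*Lower bound.* Let
$$
f(A,D)=1-\frac AD-\frac{\mathbf 1\{A=1\}}{2D(D+1)}.
$$
This bounded function is increasing in $D$, and $R\ge zD$. For $A\ge2$, its drift is therefore at least
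$$
z\Big(\frac{A}{D+1}-\frac1D\Big)\ge0 .
$$
For $A=1$, its drift is at least
$$
z\Big(-\frac1D+\frac1{2D(D+1)}+\frac1{D+1}+\frac1{(D+1)(D+2)}\Big)=\frac{z\,(D-2)}{2D(D+1)(D+2)}\ge0 .
$$
Hence $\bar z(t)\ge\bar f(t)\ge f(1,2)=5/12$. By (13), $a_{g+1}(5/12)\ge a_g(5/12)$ for all $g$. So $a(5/12)=\infty$, and (11) gives $\mu\ge5/12$.

*Upper bound.* By (12), the drift of $y$ is $-R/(D(D+1))\ge-y$. The drift of $x$ is
$$
(1-x)y-\frac{Rx}{D+1}\ \ge\ (1-x)y-\frac{x(1-x/2)}{1+y}\ \ge\ (1-x)y-x(1-y)=y-x .
$$
The second inequality uses $y^2\le x/2$, which holds because $y\le x$ and $y\le1/2$.

Both $x$ and $y$ start at $1/2$. It follows that $\bar y(t)\ge e^{-t}/2$ and $\bar x(t)\ge(1+t)e^{-t}/2$. By (13),
$$
\frac{a_{g+1}(\theta)}{a_g(\theta)}\le\frac1\theta-\frac1{2(1+\theta)}-\frac1{2(1+\theta)^2}.
$$
At $\theta=0.68$ the right side is less than $0.996$. So $a(0.68)<\infty$, and $\mu<0.68$. ∎

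### Proof of Theorem 1(d)

Put $P_k=\sum_{j\ge k}p_j$. By Lemma 3 and (3), there is $\delta\in(0,1)$ such that, with probability at least $\delta$, we have $D_\varnothing(t)\ge\delta e^t$ for all $t$. Keeping only the root's contribution to (9) gives
$$
P_k\ge\frac{\delta}{B(\mu)}\Big(\frac\delta k\Big)^\mu.\tag{14}
$$

For $\theta>\mu$, define a probability law $\nu_\theta$ for the triple $(A,D,R)$ by
$$
\nu_\theta(F)=\frac{\theta}{a(\theta)}\,\mathbb E\sum_{u\text{ active}}e^{-\theta s_u}\int_0^\infty e^{-\theta t}F\big(A_u(t),D_u(t),R_u(t)\big)\,dt .
$$
We need three properties of this law.

First, summing over modules gives
$$
\nu_\theta(D=k)=\frac\theta{B(\theta)}\int_0^\infty e^{-\theta t}\,\mathbb E\phi_k(t)\,dt\ \longrightarrow\ p_k\qquad\text{as }\theta\downarrow\mu .
$$
Taking complements, $\nu_\theta(D>k)\to P_{k+1}$.

Second, $A_u(t)>j$ implies $t\ge\Gamma_{u,j}$. By (F2),
$$
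\nu_\theta(A>j)\le\mathbb E\,e^{-\theta\Gamma_{\varnothing,j}}=(1+\theta)^{-j}.
$$

Third, fix $k\ge2$, and let $\tau\le\infty$ be the age at which $D_u$ jumps from $k$ to $k+1$. Then $\theta\int_0^\infty e^{-\theta t}\mathbf 1\{D_u(t)>k\}\,dt=e^{-\theta\tau}$. By the compensation formula, given $\mathcal F_{s_u}$, the variable $e^{-\theta\tau}$ has the same mean as $\int_0^\infty e^{-\theta t}R_u(t)\mathbf 1\{D_u(t)=k\}\,dt$. Thus
$$
\theta\,\nu_\theta(D>k)=\nu_\theta\big(R\,\mathbf 1\{D=k\}\big).
$$

On $\{D=k\}$, (12) gives $R\le k$, and also $R\ge k-j$ if $A\le j$. Letting $\theta\downarrow\mu$, we obtain for $1\le j<k$
$$
(k-j)\big(p_k-(1+\mu)^{-j}\big)\le\mu P_{k+1}\le kp_k.\tag{15}
$$
By (14), the right inequality shows that every $p_k$ is positive.

For large $k$, take $j=\lceil3\log k/\log(1+\mu)\rceil$. By (14) and $\mu<1$, we have $(1+\mu)^{-j}\le k^{-3}=O(P_{k+1}/k^2)$. So (15) yields
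$$
p_k=\frac\mu kP_{k+1}\Big(1+O\Big(\frac{\log k}k\Big)\Big).\tag{16}
$$
Since $P_k=P_{k+1}+p_k$, it follows that
$$
\frac{k^\mu P_k}{(k+1)^\mu P_{k+1}}=1+O\Big(\frac{\log k}{k^2}\Big).
$$
The errors are summable, so $k^\mu P_k=c'(1+O(\log k/k))$ for some $c'\in(0,\infty)$. Substituting in (16) proves (d), with $c=\mu c'$. ∎

## 7. Persistent hubs: proof of Theorem 2

Consider an arbitrary seed. In this section square brackets denote absolute time, so $L_u[t]=L_u(t-s_u)$. We set $L_u[t]=0$ if $u$ has not been activated by time $t$.

**The limits sum to one.** After activation, the drift of $L_u$ is $R_u-L_u/D_u\ge L_u-1$. So $e^{-t}(L_u[t]-1)$ is a submartingale from then on. This is the continuous-time form of a submartingale used in [1]. It is dominated by the integrable variable $\sup_te^{-t}N(t)$, so $Y_u=\lim_te^{-t}L_u[t]$ exists a.s. and in $L^1$.

The count $A_u$ increases only at rings of $u$, so $A_u[t]=O(t)$ a.s. Therefore $Z_u=Y_u/\mathcal E$. Vertices that remain leaves forever have $Z=0$.

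Fatou's lemma gives $\sum_uY_u\le\mathcal E$. Conversely, summing the submartingale inequality over the labels activated by time $t$ gives
$$
\mathbb E\sum_uY_u\ge\mathbb E\big[e^{-t}(N(t)-2X(t))\big].
$$
The right side tends to $\mathbb E\,\mathcal E$, by (10), $\mu<1$ and dominated convergence. Hence $\sum_uZ_u=1$ a.s.

By Section 5.2, a settled label exists. It has infinitely many active perfect children, and each of them has $Y>0$ by (3).

**The positive limits are distinct.** Fix labels $u\ne v$ and a time $t$, and work on the event that both have been activated by time $t$. Let $\widetilde L_u[r]$, $r\ge t$, be the pure birth process started from $L_u[t]$ and driven by $\Pi_u$. Put $G_u=\lim_re^{-(r-t)}\widetilde L_u[r]$, and define $G_v$ in the same way. Given $\mathcal F_t$, these are independent Gamma variables with shapes $L_u[t]$ and $L_v[t]$, where shape zero means the constant zero.

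The points of $\Pi_u$ increase $|L_u-\widetilde L_u|$ by one at rate $|L_u-\widetilde L_u|$. Rings and feeds change it by at most one, and occur at total rate at most $1+A_u$. Also, $\mathbb E[A_u[t+r]\mid\mathcal F_t]\le A_u[t]+r$. By Gronwall's inequality and Fatou's lemma,
$$
\mathbb E\big[\,|e^tY_u-G_u|\ \big|\ \mathcal F_t\big]\le\int_0^\infty e^{-r}\big(1+A_u[t]+r\big)\,dr=A_u[t]+2 .
$$
The same bound holds for $v$.

If $Y_u=Y_v$, then either $|G_u-G_v|\le e^{t/4}$, or the two errors $|e^tY_u-G_u|$ and $|e^tY_v-G_v|$ sum to more than $e^{t/4}$. A Gamma density of shape $\ell\ge1$ is bounded by $C/\sqrt\ell$. Hence
$$
\mathbb P(Y_u=Y_v\mid\mathcal F_t)\le\frac{2Ce^{t/4}}{\sqrt{L_u[t]}}+e^{-t/4}\big(A_u[t]+A_v[t]+4\big).
$$
On $\{Y_u>0,\ Y_v>0\}$ the right side tends to $0$. Lévy's zero–one law gives $\mathbb P(Y_u=Y_v>0)=0$.

**Persistence.** We have $L_u[t]/N(t)\to Z_u$ for each $u$, and $\sum_uL_u[t]/N(t)\le1=\sum_uZ_u$. By Scheffé's lemma, the convergence holds in $\ell^1$. Every degree exceeds the corresponding number of leaf neighbours by at most $X(t)=o(N(t))$. So
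$$
\max_{v\in T_n}\Big|\frac{\deg_{T_n}(v)}n-Z_v\Big|\to0\qquad\text{a.s.}
$$
The positive $Z_v$ are summable, distinct and infinite in number, so they can be listed in strictly decreasing order. For each $j$, uniform convergence then implies that the first $j$ vertices in this list eventually have the $j$ largest degrees, in that order. ∎
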